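\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{clm}{Claim}
\newtheorem{fact}{Fact}

\def\DX{\vec{\chi}}

\begin{document}

\title{Dichromatic number and biclique covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dichromatic number of a graph is the largest number of acyclic sets needed to cover one of its orientations. Erd\H{o}s and Neumann-Lara conjectured in 1979 that it tends to infinity with the chromatic number. Mohar and Wu showed that a counterexample must have bounded fractional chromatic number. We prove the conjecture for a wide range of graphs that their theorem does not reach. If the edges of a $t$-chromatic graph can be fractionally covered by complete bipartite subgraphs, with total weight at most $r$ at each vertex, then its dichromatic number is at least $t/(600r^2\log_2^3t)$. In particular, the conjecture holds in every set-defined class. For integral covers with $r$ fixed, the bound becomes linear in $t$. For line digraphs, which were recently used to refute the girth conjecture of Erd\H{o}s and Hajnal, we obtain the asymptotically optimal bound $t-O(\log t)$. The conjecture for arbitrary graphs remains open.
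\end{abstract}

\section{Introduction}

A set of vertices in a digraph is \emph{acyclic} if it induces no directed cycle. The \emph{chromatic number} $\chi(D)$ of a digraph $D$ is the least number of acyclic sets into which its vertices can be partitioned. The largest value of $\chi(D)$ among the orientations $D$ of a graph $G$ is the \emph{dichromatic number} of $G$, written $\DX(G)$. All our graphs and digraphs are finite and loopless, $\log$ stands for $\log_2$, and $[N]=\{1,\dots,N\}$.

Independent sets are acyclic, so $\DX(G)\le\chi(G)$. The following conjecture asks for a converse.

\begin{conj}[Erd\H{o}s and Neumann-Lara \cite{ENL}]\label{conj:ENL}
For each $k$ there is a number $f_k$ such that every graph $G$ with $\chi(G)\ge f_k$ has $\DX(G)\ge k$.
\end{conj}

Even the existence of $f_3$ is unknown. Mohar and Wu \cite{MW} proved that $\DX(G)\ge q/(4\log(2eq^2))$, where $q=\chi_f(G)$ is the fractional chromatic number. The conjecture is therefore a question about graphs in which $\chi_f$ is bounded and $\chi$ is large.

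There are two classical families of such graphs. One consists of Kneser graphs, and is treated in \cite{MW}. The other consists of line digraphs. The \emph{line digraph} of a digraph $D$, regarded here as an undirected graph, has the arcs of $D$ as its vertices, with $xy$ adjacent to $yz$ for all arcs $xy$ and $yz$. Its fractional chromatic number is at most $4$, since the arcs leaving a uniformly random vertex-set are independent and include any given arc with probability $1/4$. Line digraphs are serious candidates for a counterexample. In 2026, Kohlmeyer and Kruer used them to disprove the conjecture of Erd\H{o}s and Hajnal that large chromatic number forces a subgraph of large girth and large chromatic number (see \cite{NW}).

A \emph{biclique} in $G$ is a pair $(X,Y)$ of disjoint, possibly empty, vertex-sets such that every vertex of $X$ is adjacent to every vertex of $Y$. The edges of a line digraph are covered by bicliques, with each vertex lying in only two of them. We shall see that a much weaker property is enough for Conjecture~\ref{conj:ENL}.

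A \emph{branch graph} $B$ in $G$ consists of a rooted forest $F$ with $V(F)\subseteq V(G)$, a set $X\subseteq V(G)$, and a vertical path $P_x$ of $F$ for each $x\in X$, such that $x$ is adjacent in $G$ to all vertices of $P_x$. Here a \emph{vertical} path runs from a node down to one of its descendants, and may be a single node. The forest need not be a subgraph of $G$, and $X$ may meet $V(F)$. The vertices of $B$ are those of $X\cup V(F)$, and its edges are the pairs $xy$ with $x\in X$ and $y\in P_x$. A biclique with nonempty sides is the special case in which $F$ is a path and each $P_x$ is all of $F$.

Give each branch graph $B$ in $G$ a real weight $w_B\ge0$. The \emph{load} $\lambda(G)$ is the least $r$ for which the weights can be chosen so that
\begin{equation}\label{eq:load}
\begin{array}{ll}
\sum_{B\ni uv}w_B\ge1 & \mbox{for each edge $uv$},\\[2mm]
\sum_{B\ni v}w_B\le r & \mbox{for each vertex $v$}.
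\end{array}
\end{equation}
If $G$ has an edge, then $\lambda(G)\ge1$. Our main result is the following.

\begin{thm}\label{thm:main}
If\/ $\chi(G)=t\ge2$ and $\lambda(G)\le r$, then
$$\DX(G)\ge\frac{t}{600\,r^2\log^3t}.$$
\end{thm}

The bound involves neither the order of $G$ nor its degrees. It proves Conjecture~\ref{conj:ENL} for all graphs whose load is at most $\chi(G)^{1/2-\varepsilon}$, for any fixed $\varepsilon>0$. The complete graph $K_t$ is a single branch graph, and $\DX(K_t)=\Theta(t/\log t)$ by \cite{ENL}. So for bounded $r$ the theorem is optimal up to a factor $O(\log^2t)$. Its proof is given in Section~\ref{sect:lists}.

For integral covers by bicliques, the logarithmic factor disappears.

\begin{thm}\label{thm:linear}
Let $\chi(G)=t\ge2$.
\begin{enumerate}
\item[\rm(a)] If the edges of $G$ are covered by bicliques so that each vertex lies in at most $r$ of them, then $\DX(G)\ge t/(r2^r)-5\log(rt)-9$.
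\item[\rm(b)] If $G$ is a line digraph, then $\DX(G)\ge t-6\log t-11$.
\end{enumerate}
\end{thm}

Thus the dichromatic and chromatic numbers of line digraphs are asymptotically equal. We prove this in Section~\ref{sect:line}, where we also apply Theorem~\ref{thm:main} to set-defined graphs and to Burling graphs.

These results fall short of the full conjecture. In particular, they give nothing for graphs without $4$-cycles. In such a graph the paths $P_x$ of a branch graph are edge-disjoint, so the branch graph has fewer than twice as many edges as vertices, and the load is at least $(\chi(G)-1)/4$.

\subsection*{Previous work}

The dichromatic number goes back to Erd\H{o}s and Neumann-Lara \cite{ENL,NL}. The bound of Mohar and Wu for Kneser graphs was strengthened by Harutyunyan and Puig i Surroca \cite{HP}, who also treated Borsuk graphs. Soukup \cite{So} proved that sufficiently large infinite shift graphs have orientations of uncountable dichromatic number. By compactness, the conjecture holds for the line digraphs of transitive tournaments. This says nothing about their induced subgraphs, which is where the counterexamples to the Erd\H{o}s--Hajnal conjecture lie.

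Our proofs combine known tools. The count in Lemma~\ref{lem:orient} is the one used for blow-ups in \cite{MW}. We apply it to the colors of a proper coloring, rather than to the vertices, and then recolor. This is in the spirit of Molloy's work on the adaptable chromatic number \cite{Mo}. Lemma~\ref{lem:reduce} is the color reduction step of Linial \cite{Li}, based on the cover-free families of Erd\H{o}s, Frankl and F\"uredi \cite{EFF}. The use of color sets in Section~\ref{sect:line} follows Harner and Entringer \cite{HE}.

\section{Colorful bicliques and short lists}\label{sect:lists}

In this section, $c$ is a proper coloring of $G$ with colors from $[N]$, where $N\ge2$. A biclique is \emph{$s$-colorful} if each of its sides receives at least $s$ colors. Suppose that each vertex $v$ has a \emph{list} $L(v)\subseteq[N]$. We say that the lists \emph{guard} the edge $uv$ if
$$c(u)\in L(v)\qquad\mbox{or}\qquad c(v)\in L(u).$$

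Theorem~\ref{thm:main} rests on three lemmas. The first keeps colorful bicliques out of acyclic sets. The second shows that a set without colorful bicliques is guarded by short lists. The third turns short lists into a coloring with few colors.

\begin{lem}\label{lem:orient}
Let $s=\lceil2\log N\rceil+2$. Then $G$ has an orientation in which every $s$-colorful biclique contains a directed cycle.
\end{lem}

\begin{lem}\label{lem:guard}
Suppose that $\lambda(G)\le r$, and let $A\subseteq V(G)$. If $G[A]$ has no $s$-colorful biclique, then its edges are guarded by lists of size at most $4r(s-1)$.
\end{lem}

\begin{lem}\label{lem:reduce}
Let $\rho$ be a positive integer. If all edges of $G$ are guarded by lists of size at most $\rho$, then $\chi(G)\le\lceil e(\rho+1)^2\ln N\rceil$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a proper coloring with $N=t$ colors, and let $s$ and the orientation be as in Lemma~\ref{lem:orient}. Partition $V(G)$ into at most $\DX(G)$ acyclic sets, and let $A$ be one of them. Then $G[A]$ has no $s$-colorful biclique. We have $s-1\le2\log t+2\le4\log t$, so by Lemma~\ref{lem:guard} the edges of $G[A]$ are guarded by lists of size at most $\rho=\lfloor16r\log t\rfloor$. Since $r\ge1$, we have $\rho+1\le17r\log t$. Lemma~\ref{lem:reduce} now gives
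$$\chi(G[A])\le 289\,e\ln2\cdot r^2\log^3t+1\le600\,r^2\log^3t.$$
Summing over the parts yields $t\le\DX(G)\cdot600\,r^2\log^3t$.
\end{proof}

We begin with the orientation.

\begin{proof}[Proof of Lemma~\ref{lem:orient}]
Choose a tournament $T$ on $[N]$ uniformly at random. Fix disjoint $s$-sets $I,J\subseteq[N]$. If the $s^2$ arcs between $I$ and $J$ contain no directed cycle, then they all point forward in some linear ordering of $I\cup J$. This has probability at most $(2s)!\,2^{-s^2}$. The expected number of pairs $(I,J)$ for which it happens is at most
$$\binom Ns^2(2s)!\,2^{-s^2}\le\binom{2s}{s}N^{2s}2^{-s^2}<2^{s(2+2\log N-s)}\le1.$$
Fix a tournament $T$ with no such pair. Direct each edge $uv$ of $G$ from $u$ to $v$ when $T$ has the arc from $c(u)$ to $c(v)$.

In an $s$-colorful biclique, select $s$ vertices of distinct colors on each side. As $c$ is proper, the two sides have disjoint color sets $I$ and $J$. The arcs between the selected vertices form a copy of the arcs of $T$ between $I$ and $J$, so they contain a directed cycle.
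\end{proof}

For Lemma~\ref{lem:guard}, we first treat one branch graph.

\begin{clm}\label{clm:branch}
Suppose that $G[A]$ has no $s$-colorful biclique, and let $B$ be a branch graph in $G$. Then the edges of $B$ with both ends in $A$ are guarded by lists $L_B(v)$ of size at most $2(s-1)$, which are empty for the vertices outside $B$.
\end{clm}

\begin{proof}
Let $B$ be given by $F$, $X$ and the paths $P_x$. By the colors of a path of $F$ we mean the colors of those of its vertices that lie in $A$.

For $x\in X\cap A$, let $L'(x)$ consist of the first $s-1$ distinct colors met on $P_x$, starting from its top. If $P_x$ has fewer colors, take all of them.

Next let $y\in V(F)\cap A$, and walk from $y$ towards the root. If at least $s$ colors are met, let $Q_y$ be the shortest initial segment of this walk that has $s$ colors, and put
$$X_y=\{x\in X\cap A:\ Q_y\subseteq P_x\}.$$
Otherwise put $X_y=\emptyset$. Let $L''(y)=c(X_y)$. When $Q_y$ exists, $X_y$ and $Q_y\cap A$ are the sides of a biclique in $G[A]$, and the second side has $s$ colors. Hence $|L''(y)|\le s-1$ in all cases.

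Let $L_B(v)=L'(v)\cup L''(v)$, where an undefined list is taken to be empty. Consider an edge $xy$ with $x\in X\cap A$ and $y\in P_x\cap A$. Let $R$ be the part of $P_x$ from its top down to $y$. If $R$ has at least $s$ colors, then $Q_y\subseteq R\subseteq P_x$, and so $c(x)\in L''(y)$. If it has fewer, then all its colors belong to $L'(x)$, and $c(y)$ is one of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guard}]
Take weights satisfying (\ref{eq:load}), and the lists $L_B$ from Claim~\ref{clm:branch}. For $v\in A$ and $a\in[N]$, let $W(v,a)$ be the total weight of the branch graphs $B$ with $a\in L_B(v)$. Define
$$L(v)=\{a\in[N]:\ W(v,a)\ge\tfrac12\}.$$
Then
$$\tfrac12|L(v)|\le\sum_aW(v,a)=\sum_Bw_B|L_B(v)|\le2r(s-1).$$
Let $uv$ be an edge of $G[A]$. Each branch graph containing $uv$ contributes its weight to $W(v,c(u))$ or to $W(u,c(v))$. These two numbers therefore add up to at least $1$, and one of them is at least $\frac12$. So $uv$ is guarded.
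\end{proof}

It remains to reduce the number of colors.

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Since $c$ is proper, we may delete $c(v)$ from $L(v)$ for every $v$. Let $m=\lceil e(\rho+1)^2\ln N\rceil$. Choose sets $Z_1,\dots,Z_N\subseteq[m]$ by putting each element into each set independently with probability $1/(\rho+1)$.

Fix $a\in[N]$ and $J\subseteq[N]\setminus\{a\}$ with $|J|\le\rho$. A given element lies in $Z_a\setminus\bigcup_{b\in J}Z_b$ with probability at least
$$\frac1{\rho+1}\Bigl(1-\frac1{\rho+1}\Bigr)^{\rho}\ge\frac1{e(\rho+1)}.$$
This set is therefore empty with probability less than $\exp(-m/(e(\rho+1)))\le N^{-(\rho+1)}$. There are at most $N^{\rho+1}$ pairs $(a,J)$, so we can fix the sets $Z_a$ such that it is never empty.

Give each vertex $v$ a new color from $Z_{c(v)}\setminus\bigcup_{b\in L(v)}Z_b$. If $uv$ is an edge with $c(u)\in L(v)$, then the new color of $u$ lies in $Z_{c(u)}$ and that of $v$ does not. The new coloring is thus proper.
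\end{proof}

\section{Line digraphs and set-defined graphs}\label{sect:line}

In Section~\ref{sect:lists} each acyclic set was recolored separately, at a cost of a power of $\log t$. To avoid this cost, we now color the bicliques instead of the vertices. For a line digraph they need exponentially many colors, so a polynomial loss in their number becomes an additive logarithmic loss in $t$.

Let $\mathcal B$ be a family of bicliques $B=(X_B,Y_B)$ that covers the edges of $G$. Its \emph{conflict graph} $H$ has vertex-set $\mathcal B$, with $B$ adjacent to $B'$ whenever $Y_B\cap X_{B'}\ne\emptyset$ or $Y_{B'}\cap X_B\ne\emptyset$.

\begin{fact}\label{fact:exp}
$\chi(H)\le2^{\chi(G)}$.
\end{fact}

\begin{proof}
Color $G$ optimally, and assign to $B$ the set of colors that appear on $X_B$. If $v\in Y_B\cap X_{B'}$, then the color of $v$ appears on $X_{B'}$ but not on $X_B$.
\end{proof}

Suppose that each vertex of $G$ lies in at most $r$ members of $\mathcal B$, and let $c:\mathcal B\to[N]$ be a proper coloring of $H$. The \emph{type} of a vertex $v$ is the pair $(P(v),Q(v))$, where
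$$P(v)=\{c(B):v\in X_B\},\qquad Q(v)=\{c(B):v\in Y_B\}.$$
These sets are disjoint and have at most $r$ elements in total, so there are at most $(2N+1)^r$ types. If $u\in X_B$ and $v\in Y_B$, then $c(B)\in P(u)\cap Q(v)$. Adjacent vertices therefore have different types.

\begin{lem}\label{lem:conflict}
Let $\chi(G)=t\ge2$, and suppose that each vertex lies in at most $r$ members of $\mathcal B$. Then
$$\DX(G)\ge\log\chi(H)-5\log t-4\log r-6.$$
\end{lem}

\begin{proof}
Let $k=\DX(G)\le t$ and $N=\chi(H)$. We may assume that $N\ge2$. Take a proper coloring $c:\mathcal B\to[N]$, and apply Lemma~\ref{lem:orient} to the coloring of $G$ by types. By Fact~\ref{fact:exp}, $\log(2N+1)\le t+2$. The parameter $s$ of that lemma thus satisfies
$$s-1\le2r(t+2)+2\le5rt.$$
Partition the resulting digraph into acyclic sets $A_1,\dots,A_k$. For every $B$ and $i$, at least one of $X_B\cap A_i$ and $Y_B\cap A_i$ has fewer than $s$ types. Define
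$$S(B)=\{i\in[k]:\ X_B\cap A_i\mbox{ has at least $s$ types}\}$$
and
$$U_B=\bigcup_{i\notin S(B)}(X_B\cap A_i)\ \cup\bigcup_{i\in S(B)}(Y_B\cap A_i).$$
At most $k(s-1)$ types occur in $U_B$. Hence the list
$$L(B)=\bigcup_{v\in U_B}\bigl(P(v)\cup Q(v)\bigr)$$
has size at most $kr(s-1)\le5r^2t^2$.

We claim that these lists guard every edge $BB'$ of $H$ with $S(B)=S(B')$. By symmetry, there is a vertex $v\in Y_B\cap X_{B'}$. Say $v\in A_i$. If $i\in S(B)$, then $v\in U_B$, and $c(B')\in P(v)\subseteq L(B)$. If $i\notin S(B)=S(B')$, then $v\in U_{B'}$, and $c(B)\in Q(v)\subseteq L(B')$. This proves the claim.

Partition $\mathcal B$ into at most $2^k$ classes according to $S(B)$. We have $5r^2t^2+1\le5.25\,r^2t^2$ and $\ln N\le t\ln2$. By Lemma~\ref{lem:reduce}, each class induces a subgraph of $H$ with chromatic number at most
$$e\cdot5.25^2\cdot\ln2\cdot r^4t^5+1\le64\,r^4t^5.$$
Therefore $N\le2^{k+6}r^4t^5$, which is the required inequality.
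\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
(a) Let $N=\chi(H)$, and define the types from an optimal coloring of $H$. Choose $m=\lceil r2^r\ln(2N+1)\rceil$ independent uniformly random subsets of $[N]$. Say that a subset $Z$ \emph{fits} the type $(P,Q)$ if $P\subseteq Z$ and $Q\cap Z=\emptyset$. This has probability at least $2^{-r}$. A given type is fitted by none of the $m$ subsets with probability less than $\exp(-m/2^r)\le(2N+1)^{-r}$. So the subsets can be chosen to fit all types.

Color each vertex by a subset that fits its type. For an edge $uv$, one of $P(u)\cap Q(v)$ and $P(v)\cap Q(u)$ is nonempty, so no subset fits both types. Consequently $t\le m\le r2^r(\log N+2)+1$, and
$$\log N\ge\frac t{r2^r}-3.$$
Lemma~\ref{lem:conflict} now gives (a).

(b) Let $G$ be the line digraph of $D$. For each vertex $y$ of $D$, take the biclique whose sides are the arcs entering $y$ and the arcs leaving $y$. Then $r=2$, and $H$ is the underlying graph of $D$.

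Suppose that $\chi(H)\le\binom{t-1}{\lfloor(t-1)/2\rfloor}$. Then we can assign to each vertex $y$ a subset $Z_y$ of $[t-1]$ of size $\lfloor(t-1)/2\rfloor$, with adjacent vertices receiving different subsets. Coloring each arc $xy$ by an element of $Z_x\setminus Z_y$ gives a proper $(t-1)$-coloring of $G$, which is impossible. Hence
$$\chi(H)>\binom{t-1}{\lfloor(t-1)/2\rfloor}\ge\frac{2^{t-1}}t.$$
By Lemma~\ref{lem:conflict}, $\DX(G)\ge(t-1-\log t)-5\log t-10$.
\end{proof}

We return to Theorem~\ref{thm:main}. Call a graph \emph{set-defined of dimension $d$} if each vertex $v$ can be given a tuple $(v_1,\dots,v_d)$ of integers so that the adjacency of two distinct vertices $u,v$ depends only on the \emph{pattern}
$$\tau(u,v)=\{(i,j):\ u_i=v_j\}.$$
Classes of such graphs are studied in \cite{ABHSZ}. They include line digraphs, their iterates, and all induced subgraphs of the Kneser graphs $KG(n,d)$. Inequalities between coordinates can make integral biclique covers expensive, as complete graphs show. Fractional covers avoid this problem.

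\begin{thm}\label{thm:set}
A set-defined graph $G$ of dimension $d$ has $\lambda(G)\le4\cdot8^{d^2}$. Consequently, if $\chi(G)=t\ge2$, then $\DX(G)\ge c_d\,t/\log^3t$, where $c_d>0$ depends only on $d$.
\end{thm}

\begin{proof}
Fix a pattern $\tau$ that occurs for some ordered pair of adjacent vertices. The \emph{left key} of $u$ is the vector $(u_i)_{(i,j)\in\tau}$, and the \emph{right key} of $v$ is the vector $(v_j)_{(i,j)\in\tau}$. Put
$$I_u=\{u\}\cup\{(i,j,u_i):(i,j)\notin\tau\},\qquad J_v=\{v\}\cup\{(i,j,v_j):(i,j)\notin\tau\}.$$
The vertices $u$ and $v$ are distinct and have $\tau(u,v)=\tau$ exactly when these two keys agree and $I_u\cap J_v=\emptyset$.

Let $g$ be a uniformly random function from the union of all the sets $I_u$ and $J_v$ to $\{0,1\}$. For each key $\kappa$, let $X_\kappa$ consist of the vertices $u$ with left key $\kappa$ for which $g$ is $0$ on all of $I_u$. Let $Y_\kappa$ consist of the vertices $v$ with right key $\kappa$ for which $g$ is $1$ on all of $J_v$. Each pair $(X_\kappa,Y_\kappa)$ is a biclique. A vertex $v$ lies in at most one of them, since $g(v)$ determines its side and its key then determines $\kappa$. An edge with pattern $\tau$ is covered with probability at least $4^{-(d^2+1)}$.

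Give each biclique with nonempty sides a weight equal to $4^{d^2+1}$ times the probability that it appears. Every edge with pattern $\tau$ then receives weight at least $1$, and every vertex receives at most $4^{d^2+1}$. Adding these weights over the at most $2^{d^2}$ patterns proves the bound on $\lambda(G)$. The rest follows from Theorem~\ref{thm:main}.
\end{proof}

Branch graphs other than bicliques arise in Burling's construction of triangle-free graphs with large chromatic number. Pournajafi and Trotignon \cite{PT} showed that every induced subgraph $G$ of a Burling graph is derived from a rooted tree whose nodes include $V(G)$. In particular, $G$ can be oriented so that each out-neighborhood is the intersection of $V(G)$ with a vertical path of the tree. Restricting the ancestor relation to $V(G)$ makes $G$ a single branch graph, so $\lambda(G)\le1$.

\begin{cor}
If $G$ is an induced subgraph of a Burling graph and $\chi(G)=t\ge2$, then $\DX(G)\ge t/(600\log^3t)$.
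\end{cor}

Finally, consider the counterexamples to the Erd\H{o}s--Hajnal girth conjecture. Refining the construction of Kohlmeyer and Kruer, Nguyen and Walczak \cite{NW} obtained triangle-free line digraphs of arbitrarily large chromatic number in which every subgraph without a $4$-cycle is $3$-colorable. Theorem~\ref{thm:linear}(b) applies to these graphs.

\begin{cor}
For every $k$, there is a triangle-free graph $G$ with $\chi_f(G)\le4$ and $\DX(G)\ge k$ such that every subgraph of $G$ without a $4$-cycle is $3$-colorable.
\end{cor}

These graphs thus satisfy Conjecture~\ref{conj:ENL}, although this can be seen neither from their fractional chromatic number nor from any of their subgraphs of large girth.

\end{document}
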